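\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\spect}{\mathcal{S}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\eps}{\varepsilon}
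\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}

\title[Optimal Gabor phase retrieval]{Gabor phase retrieval by semidefinite programming: the optimal rate from the optimal number of samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the Gabor coefficients of $f\in L^2(\R)$ on a finite grid $\Lambda\subseteq[-T,T]\times[-S,S]$ from spectrogram samples with noise of size $\eps$. Jaming and Rathmair showed that two semidefinite programs achieve an error of order $\eps^{1/4}$ from $\mathcal O(L^2)$ samples, where $L=\ln(1/\eps)$, provided that $\eps$ is small in terms of the spectral gap $\lambda_2$ of a graph attached to $f$.

We prove that, with suitably chosen objective functions, the error is of order $\eps\sqrt{|\Lambda|/\lambda_2}$, with no condition linking $\eps$ to $\lambda_2$. The bound carries a factor which grows more slowly than any power of $1/\lambda_2$, and we show that such a factor is unavoidable. We then obtain the same accuracy from a deterministic set of
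\[
\mathcal O\Big(|\Lambda|+\frac{L}{\ln(1+\sqrt L/(T+S))}\Big)
\]
samples, where the implied constant depends on the local size of the spectrogram. For a fixed grid this is $\mathcal O(L/\ln L)$. Matching lower bounds, valid for all reconstruction methods, show that the rate and the number of samples both have the optimal order.
\end{abstract}

\maketitle

\section{Introduction}
Many measuring devices record the intensity of a wave and lose its phase. A standard model for this situation, used in ptychography and in audio processing, is built on the Gabor transform
\[
\G f(x,y)=\langle f,\pi(x,y)\varphi\rangle_{L^2(\R)},\qquad (x,y)\in\R^2,
\]
where $\varphi(t)=2^{1/4}e^{-\pi t^2}$ and $\pi(x,y)g(t)=e^{2\pi iyt}g(t-x)$. One observes the spectrogram $\spect f=|\G f|^2$ and wants to find $f$ up to a constant factor of modulus one.

In practice the spectrogram is known on a finite set $\Omega$ only, and only up to an error $\eps$. Two questions then arise. How accurately can a tractable algorithm recover $f$ in a given part of the time-frequency plane? And how large does $\Omega$ have to be?

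\subsection{Aim of this paper \& related results}
Our starting point is the work of Jaming and Rathmair \cite{JR}. Let $\fa=1/\sqrt2$ and
\[
\Rect=[-T,T]\times[-S,S],\qquad \Lambda=\Rect\cap\fa\Z^2,\qquad \mathbf x_f=(\G f(\lambda))_{\lambda\in\Lambda},\qquad L=\ln\frac1\eps .
\]
Their algorithm consists of two semidefinite programs (SDP). It uses the samples on a lattice of mesh size about $L^{-1/2}$ in a neighbourhood of $\Rect$ of width about $L^{1/2}$, so that
\begin{equation}\label{eq:JRcount}
|\Omega|\asymp L\,(T+\sqrt L)(S+\sqrt L).
\end{equation}
Join two points of $\Lambda$ if their distance is less than $r$, give each vertex the weight $\spect f$, and let $\lambda_2$ be the spectral gap of this graph. Suppose that $\|\spect f\|_\infty\le1$ and that $\sqrt\eps$ is small compared with both $\lambda_2$ and $|\mathbf x_f|^2/|\Lambda|^2$. Then \cite[Theorem 2.8]{JR} states that $\mathbf x_f$ is recovered, up to a global phase, with Euclidean error at most
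\begin{equation}\label{eq:JR}
177\,e^{0.84r^2}\Big(1+20r\sqrt{|\mathbf x_f|^2/\lambda_2}\Big)\,\eps^{1/4}.
\end{equation}
We know of no later improvement of this guarantee. The aim of this paper is to replace \eqref{eq:JRcount} and \eqref{eq:JR} by the correct orders of magnitude.

Other provable algorithms, due to Grohs and Liehr \cite{GL} and to Cheng, Wu and Xian \cite{CWX}, require $f$ to lie in a Gaussian shift-invariant space. When $|\G f|$ is known on a whole domain, Lipschitz stability estimates with Sobolev norms on the data were proved in \cite{ADGY,GR}. Bertolini et al.\ \cite{BDPRT} obtained stability in $L^2(\R^2)$ at finite linear combinations of Hermite functions. These estimates compare two signals and do not provide an algorithm. As for discrete data, no lattice determines all signals \cite{AW}, whereas three perturbed lattices do \cite{GLR}, and so do certain uniformly discrete sets \cite{DGLT}. These uniqueness theorems concern infinitely many exact samples.

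\subsection{Contribution}
We keep the two-step structure of \cite{JR} and change the objective functions. Let $\delta$ be a number such that $\spect f$ reaches the level $\delta$ within distance $r$ of each point of $\Lambda$. The choice $\delta=\lambda_2/(18r^2)$ is always allowed. Put $\ell=r^2+\ln(e/\delta)$.
\begin{enumerate}
\item From the samples used in \cite{JR} we recover $\mathbf x_f$ with error
\[
e^{Cr\sqrt\ell}\,\sqrt{|\Lambda|/\lambda_2}\;\eps ,
\]
where $C$ is an absolute constant. This holds for all $\eps\le1/10$ (Theorem \ref{thm:rate}).
\item For bounded $\ell$ and $T,S\ge1$, the same accuracy is reached with $\mathcal O(\fn)$ samples (Theorem \ref{thm:few}), where
\begin{equation}\label{eq:n}
\fn:=|\Lambda|+\frac{L}{\ln\big(1+\sqrt L/(T+S)\big)} .
\end{equation}
\item No method improves on the order $\sqrt{|\Lambda|/\lambda_2}\,\eps$. With fewer than $c\,\fn$ samples, no method has an error of smaller order than $\sqrt\eps$ (Theorem \ref{thm:lower}). The factor $e^{Cr\sqrt\ell}$ is necessary as well, up to the value of $C$ (Theorem \ref{thm:factor}).
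\end{enumerate}
Unlike \cite{JR}, we do not compute numerical constants. We also leave open the best value of $C$ in the exponent and the best dependence of the number of samples on $\ell$.

\subsection{Main ideas}
The first SDP of \cite{JR} produces a positive semidefinite kernel $K$ whose diagonal fits the data. Its off-diagonal values serve as estimates for the products $\G f(u)\overline{\G f(v)}$. The second SDP assembles these products into a vector. The analysis in \cite{JR} loses a square root in each step.

\subsubsection*{Positivity}
The error $K(u,v)-\G f(u)\overline{\G f(v)}$ is a positive semidefinite kernel minus a kernel of rank one. We show that this structure bounds it \emph{linearly} by its diagonal. The constant in this bound is $e^{C\ell}$, but the bound holds on discs of radius $\sqrt\ell$. Interpolating between this bound and the diagonal lowers the constant to $e^{Cr\sqrt\ell}$ at distance $r$. For random measurements, the stabilizing effect of positivity is familiar from the analysis of PhaseLift \cite{CSV,DH}.

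\subsubsection*{Sampling on many scales}
Five nearby samples determine, approximately, the size of a Wronskian at one point. Placing such clusters on a circle, we bound the error in a disc by a large multiple of the noise plus a small multiple of the error in a larger disc. These inequalities are combined over a Whitney-type covering by means of a weight function. Wronskians and nearby sampling points were used to prove uniqueness in \cite{GLR}. The idea of offsetting an exponential loss by the decay of a polynomial approximation error appears in \cite{DGLT}.

\subsubsection*{Matrix completion}
As in the work of Demanet and Jugnon \cite{DJ}, the graph Laplacian certifies that the completed matrix is close to rank one. We minimize a convex extension of the least squares misfit, which makes the certificate quadratically small in the noise. For other approaches to stable rank one completion and synchronization, see \cite{CD,CL,FKM}.

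\subsubsection*{Cutting a signal}
If there are too few samples, then some vertical line stays away from them in a logarithmic sense. A Cauchy integral along this line yields a signal whose Gabor transform, at the sampling points, is essentially $\G f$ on one side of the line and $e^{i\theta}\G f$ on the other.

\subsection{Outline}
Section \ref{sec:results} presents the algorithm and the theorems. Section \ref{sec:prelim} collects background material and treats the completion step. Section \ref{sec:phase} contains the estimates for the first step. The upper bounds are proved in Sections \ref{sec:rate} and \ref{sec:few}, and the lower bounds in Section \ref{sec:lower}.

\section{Algorithm and Results}\label{sec:results}
Throughout, $0<\eps\le1/10$ and $r>\fa$, and $T,S>0$ are such that $|\Lambda|\ge2$. The letters $C,c$ denote positive absolute constants, whose values may change from line to line unless they carry an index. Errors are measured by
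\[
\fd(\mathbf x,\mathbf y)=\min_{\theta\in\R}|\mathbf x-e^{i\theta}\mathbf y|,\qquad \mathbf x,\mathbf y\in\C^\Lambda .
\]

\subsection{The reconstruction scheme}
Let $\fE$ be the set of unordered pairs $e=\{u,v\}\subseteq\Lambda$ with $0<|u-v|<r$. We write $u\sim v$ for such a pair. If $Y\in\C^{\Lambda\times\Lambda}$, then $Y_e$ is its principal $2\times2$ submatrix indexed by $e$.

\begin{definition}[Ansatz kernel]
For a finite set $\Gamma\subseteq\fa\Z^2$ and $A\in\C^{\Gamma\times\Gamma}$ let
\[
K_A(u,v)=\sum_{\gamma,\gamma'\in\Gamma}A_{\gamma,\gamma'}\,\G[\pi(\gamma)\varphi](u)\,\overline{\G[\pi(\gamma')\varphi](v)},\qquad u,v\in\R^2 .
\]
\end{definition}
The diagonal of $K_A$ is the Ansatz function of \cite{JR}, and its other values are the predictors used there.

\begin{algorithm}\label{alg}
The input is $\sigma\in\R^\Omega$, where $\Omega\subseteq\R^2$ is finite. Fix a finite set $\Gamma\subseteq\fa\Z^2$ which contains all points of $\fa\Z^2$ within distance $0.9\sqrt L$ of $\Omega$.

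\smallskip\noindent\underline{Step 1:} Find a minimizer $A_*$ of
\begin{equation}\label{eq:step1}
\max_{\gamma\in\Gamma}A_{\gamma,\gamma}+\frac1\eps\max_{\omega\in\Omega}|K_A(\omega,\omega)-\sigma_\omega|,\qquad A\succeq0 .
\end{equation}
\underline{Step 2:} With $P=(K_{A_*}(u,v))_{u,v\in\Lambda}$, find a minimizer $Y$ of
\begin{equation}\label{eq:step2}
\sum_{e\in\fE}\Big((\trace Y_e)^2-2\langle Y_e,P_e\rangle_F\Big),\qquad Y\succeq0 .
\end{equation}
\underline{Step 3:} Return $\mathbf x_*=\sqrt{\trace Y}\,\mathbf w$, where $\mathbf w$ is a unit eigenvector for the largest eigenvalue of $Y$.
\end{algorithm}

\begin{remark}[Both problems are SDPs]
The maxima in \eqref{eq:step1} are handled by slack variables. For \eqref{eq:step2}, note that $(\trace Y_e)^2\le t_e$ holds if and only if $\begin{psmallmatrix}t_e&\trace Y_e\\ \trace Y_e&1\end{psmallmatrix}\succeq0$. Both objectives are coercive on the positive semidefinite cone, so minimizers exist for every input. Moving the constraints into the objective, in order to avoid infeasibility, was suggested in \cite[Remark 3.1]{JR}. Our results hold for every choice of $A_*$, $Y$ and $\mathbf w$.
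\end{remark}

\subsection{Reconstruction of Gabor coefficients}
\begin{definition}[Spectral gap and local size]
Let $f\ne0$ satisfy $\|\spect f\|_\infty\le1$, and put $\alpha_v=\spect f(v)$. The Laplacian $\mathcal L\in\R^{\Lambda\times\Lambda}$ has entries $\mathcal L_{v,v}=\sum_{u\sim v}\alpha_u$, $\mathcal L_{u,v}=-\sqrt{\alpha_u\alpha_v}$ for $u\sim v$, and zero otherwise. Its second smallest eigenvalue is denoted by $\lambda_2(f)$. Further, let
\[
\delta(f)=\min_{\lambda\in\Lambda}\ \max_{|p-\lambda|\le r}\spect f(p),\qquad \ell(f)=r^2+\ln\frac e{\delta(f)} .
\]
\end{definition}
The number $\lambda_2(f)$ is the spectral gap $\lambda_2(f,\Lambda,r)$ of \cite{JR}. We shall see in Lemma \ref{lem:gap} that
\begin{equation}\label{eq:deltagap}
\delta(f)\ge\frac{\lambda_2(f)}{18r^2}.
\end{equation}
Hence the next estimate can be expressed through the spectral gap alone.

\begin{theorem}\label{thm:rate}
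Let $0<s\le1/(3\sqrt L)$, $R\ge0.9\sqrt L$ and
\[
\Omega=\big([-T-R,T+R]\times[-S-R,S+R]\big)\cap s\Z^2 .
\]
Let $f\in L^2(\R)$ satisfy $\|\spect f\|_\infty\le1$ and $\lambda_2(f)>0$. If $\|\sigma-\spect f\|_{\ell^\infty(\Omega)}\le\eps$, then the output of Algorithm \ref{alg} satisfies
\begin{equation}\label{eq:main}
\fd(\mathbf x_*,\mathbf x_f)\le e^{Cr\sqrt{\ell(f)}}\,\sqrt{\frac{|\Lambda|}{\lambda_2(f)}}\;\eps .
\end{equation}
\end{theorem}

\begin{remark}[Comparison with \eqref{eq:JR}]
Parameters which are well calibrated in the sense of \cite{JR} meet our conditions on $\eps,s,R$ and $\Gamma$. They also satisfy $\eps^{1/4}\sqrt{|\Lambda|}\le|\mathbf x_f|$ and, by \eqref{eq:deltagap}, $\sqrt\eps\le\delta(f)$. For fixed $r$, the bound \eqref{eq:main} is therefore at most $\eps^{1/2-o(1)}$ times \eqref{eq:JR}, uniformly in $f$ and $\Lambda$.
\end{remark}

\begin{remark}[Reconstruction of the signal]
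Let $\psi$ be the canonical dual window of the frame $(\pi(\lambda)\varphi)_{\lambda\in\fa\Z^2}$ and put $f_*=\sum_{\lambda\in\Lambda}(\mathbf x_*)_\lambda\pi(\lambda)\psi$. The dual frame is a Bessel sequence, so for every interval $I$
\[
\min_\theta\|f_*-e^{i\theta}f\|_{L^2(I)}\le C\,\fd(\mathbf x_*,\mathbf x_f)+\Big\|f-\sum_{\lambda\in\Lambda}\G f(\lambda)\pi(\lambda)\psi\Big\|_{L^2(I)} .
\]
The last term does not depend on the noise and is estimated in \cite[Theorem 2.11]{JR}. Thus the linear rate carries over to the signal itself.
\end{remark}

\subsection{Reconstruction from few samples}
\begin{theorem}\label{thm:few}
Let $\ell\ge1+r^2$. There is a set $\Omega\subseteq\R^2$, depending only on $T,S,\ell$ and $\eps$, with
\begin{equation}\label{eq:count}
|\Omega|\le C\ell\,(T+\sqrt\ell)(S+\sqrt\ell)+\frac{CL}{\ln\big(1+\sqrt L/(T+S+\sqrt\ell)\big)}
\end{equation}
and the following property. If $f\in L^2(\R)$ satisfies $\|\spect f\|_\infty\le1$, $\lambda_2(f)>0$ and $\ell(f)\le\ell$, and if $\|\sigma-\spect f\|_{\ell^\infty(\Omega)}\le\eps$, then the output of Algorithm \ref{alg} satisfies
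\[
\fd(\mathbf x_*,\mathbf x_f)\le e^{Cr\sqrt{\ell}}\,\sqrt{\frac{|\Lambda|}{\lambda_2(f)}}\;\eps .
\]
\end{theorem}
For $T,S\ge1$, the right hand side of \eqref{eq:count} is at most $\fn$ times a constant depending only on $\ell$. If $\Lambda$ is fixed, then $\fn\asymp L/\ln L$ as $\eps\to0$, while \eqref{eq:JRcount} is of order $L^2$. If $T,S\ge\sqrt L$, then $\fn\asymp|\Lambda|$, while \eqref{eq:JRcount} is of order $L|\Lambda|$. The set $\Omega$ is constructed in Section \ref{sec:few}. It is deterministic, and it contains tight clusters of five points.

\subsection{Optimality}
Given $f$ and $\eps$, we call $g\in L^2(\R)$ a \emph{competitor on $\Omega$} if
\[
\|\spect g\|_\infty\le1,\qquad \tfrac14\spect f\le\spect g\le4\spect f\ \text{ on }\Lambda,\qquad |\spect g-\spect f|\le\eps\ \text{ on }\Omega .
\]
The input $\sigma=\spect f|_\Omega$ is then admissible for both signals. So any method makes an error of at least $\frac12\fd(\mathbf x_f,\mathbf x_g)$ on one of them. The middle condition ensures that $g$ is about as well connected as $f$: if $\spect f>0$ on $\Lambda$, then $\lambda_2(g)\ge\lambda_2(f)/64$ by \eqref{eq:rayleigh} below.

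\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds. Let $T,S\ge1$, let $f\in L^2(\R)$ satisfy $\|\spect f\|_\infty\le1/4$ and $\spect f\ge\delta>0$ on $\Lambda$, and let $\eps\le c\delta$.
\begin{enumerate}
\item[(i)] If $\eps\le1/(T+S)$, there is a competitor $g$ on $\R^2$ with
\[
\fd(\mathbf x_f,\mathbf x_g)\ge c\,\delta^2\sqrt{|\Lambda|/\lambda_2(f)}\;\eps .
\]
\item[(ii)] For every $\Omega\subseteq\R^2$ with $|\Omega|\le c\,\fn$ there is a competitor $g$ on $\Omega$ with
\[
\fd(\mathbf x_f,\mathbf x_g)\ge c\sqrt{\delta\,|\Lambda|\,\eps}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Scope of the lower bounds]
Signals as in Theorem \ref{thm:lower} exist for all $T,S$ with an absolute $\delta$. Indeed, take a small multiple of $\sum_\mu\pi(\mu)\varphi$, where $\mu$ runs over the points of $3\fa\Z^2$ within distance $1$ of $\Lambda$. At each point of $\Lambda$, the nearest term has Gabor transform of modulus at least $e^{-\pi/2}$, and it is more than twice the sum of the others.

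By (ii), an error bound $B\sqrt{|\Lambda|/\lambda_2}\,\eps$ for $f$ and its competitors requires more than $c\,\fn$ samples as soon as $\eps<c^2\delta\lambda_2(f)/(81B^2)$. This remains true for adaptively chosen samples: let $\Omega$ be the set of points requested when the answers are the values of $\spect f$.
\end{remark}

One might hope that \eqref{eq:main} holds with a constant depending only on $r$. This is false, even when the whole spectrogram is available.

\begin{theorem}\label{thm:factor}
Let $T,S\ge1$ and $\fa<r\le T$. There are signals $f$ with $\|\spect f\|_\infty\le1$, $\lambda_2(f)>0$ and $\ell(f)$ arbitrarily large which, for all sufficiently small $\eps$, have a competitor $g$ on $\R^2$ with
\[
\fd(\mathbf x_f,\mathbf x_g)\ge e^{\frac12r\sqrt{\ell(f)}}\,\sqrt{\frac{|\Lambda|}{\lambda_2(f)}}\;\eps .
\]
\end{theorem}

\section{Terminology and Prerequisites}\label{sec:prelim}
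\subsection{General notation}
We identify $(x,y)\in\R^2$ with $z=x-iy\in\C$ and write $B(p,\rho)$ for the closed disc of radius $\rho$ about $p$. For a function $U$ on $\C$ and $0<\rho<\infty$ we put
\[
\|U\|_\rho=\max_{|z|\le\rho}|U(z)| .
\]
Inner products are linear in the first argument, $\langle\cdot,\cdot\rangle_F$ is the Frobenius inner product, and $\sinc\zeta=\sin(\pi\zeta)/(\pi\zeta)$.

\subsection{Time frequency analysis}
The following facts can be found in \cite{Gro}. The Gabor transform is an isometry from $L^2(\R)$ into $L^2(\R^2)$. We have $|\G[\pi(p)g]|=|\G g(\cdot-p)|$ and
\begin{equation}\label{eq:gauss}
\G[\pi(a,b)\varphi](x,y)=e^{-\pi i(x+a)(y-b)}e^{-\frac\pi2((x-a)^2+(y-b)^2)} .
\end{equation}
The isometry property gives
\begin{equation}\label{eq:window}
|\langle f,\pi(p)g\rangle|\le\|\G f\|_\infty\|\G g\|_{L^1}.
\end{equation}
For each $p\in\R^2$ there is a unimodular function $\chi_p$, independent of $f$, such that
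\begin{equation}\label{eq:bargmann}
\G f(p+z)=\chi_p(z)\,e^{-\frac\pi2|z|^2}F(z)
\end{equation}
with $F$ entire. Here $F$ is the Bargmann transform of $\pi(-p)f$. Every entire $F$ with $Fe^{-\pi|\cdot|^2/2}\in L^2(\C)$ arises in this way.

Finally, every $f\in L^2(\R)$ has the frame expansion
\begin{equation}\label{eq:frame}
f=\sum_{\gamma\in\fa\Z^2}\langle f,\pi(\gamma)\psi\rangle\,\pi(\gamma)\varphi ,
\end{equation}
and the dual window satisfies $\G\psi\in L^1(\R^2)$; see \cite[Section 4.3]{JR}.

\subsection{Lower bounds for holomorphic functions}
\begin{lemma}\label{lem:circle}
Let $t\ge1$ and let $F$ be entire with $\|F\|_1=1$ and $\|F\|_{18}\le e^t$. Then there is $\varrho\in[1,2]$ such that $|F|\ge e^{-Ct}$ on the circle $|z|=\varrho$.
\end{lemma}
\begin{proof}
We use the minimum modulus theorem \cite[Chapter I, Theorem 11]{Lev}. It says that if $U$ is holomorphic on $B(0,2e\rho)$, $U(0)=1$ and $0<\kappa\le3e/2$, then
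\[
\ln|U|\ge-\Big(2+\ln\frac{3e}{2\kappa}\Big)\ln\|U\|_{2e\rho}
\]
on $B(0,\rho)$, outside a family of discs whose radii add up to at most $4\kappa\rho$. Pick $z_0$ with $|z_0|=|F(z_0)|=1$, and take $U=F(z_0+\cdot)/F(z_0)$, $\rho=3$ and $\kappa=1/30$. The radii $\varrho$ for which the circle $|z|=\varrho$ meets an exceptional disc of $F$ form a set of measure at most $4/5$.
\end{proof}

\subsection{Vertex weighted graphs}
Let $\mathbf x=\mathbf x_f\neq0$ and $X=\mathbf x\mathbf x^*$. Let $k$ be the maximal degree of the graph $(\Lambda,\fE)$. Since $r>\fa$, the graph is connected and
\[
2\le k+1\le(2\sqrt2r+1)^2\le18r^2 .
\]
Conjugating $\mathcal L$ with the diagonal matrix of the phases of $\mathbf x$ gives
\[
\mathcal L_{\mathbf x}=\sum_{e\in\fE}\big((\trace X_e)I-X_e\big),\qquad
\mathbf y^*\mathcal L_{\mathbf x}\mathbf y=\sum_{\{u,v\}\in\fE}|x_uy_v-x_vy_u|^2,
\]
where each $2\times2$ block is extended by zeros. Thus $\mathcal L_{\mathbf x}\succeq0$, $\mathcal L_{\mathbf x}\mathbf x=0$, and
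\begin{equation}\label{eq:gapineq}
\mathcal L_{\mathbf x}\succeq\lambda_2\big(I-X/|\mathbf x|^2\big).
\end{equation}
If all weights are positive, the substitution $y_v=x_v\xi_v$ gives
\begin{equation}\label{eq:rayleigh}
\lambda_2=\min_{\xi\text{ nonconstant}}\frac{\sum_{\{u,v\}\in\fE}\alpha_u\alpha_v|\xi_u-\xi_v|^2}{\min_{\zeta\in\C}\sum_v\alpha_v|\xi_v-\zeta|^2}.
\end{equation}

\begin{lemma}\label{lem:gap}
For every $v\in\Lambda$ we have $\lambda_2\le\alpha_v+\sum_{u\sim v}\alpha_u$. Consequently \eqref{eq:deltagap} holds, and $|\Lambda|\lambda_2\le(k+1)|\mathbf x|^2$.
\end{lemma}
\begin{proof}
Lagrange's identity gives $\mathbf y^*\mathcal L_{\mathbf x}\mathbf y\le|\mathbf x|^2|\mathbf y|^2$, so $\lambda_2\le|\mathbf x|^2$. The diagonal entries of \eqref{eq:gapineq} then yield
\[
\sum_{u\sim v}\alpha_u\ge\lambda_2(1-\alpha_v/|\mathbf x|^2)\ge\lambda_2-\alpha_v .
\]
The two consequences follow by taking the largest term and by summing over $v$, respectively.
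\end{proof}

\subsection{Rank one matrix completion}
\begin{proposition}\label{prop:completion}
Suppose that $\lambda_2>0$. Let $P$ be any Hermitian matrix and put $\nu^2=\sum_{e\in\fE}\|P_e-X_e\|_F^2$. Then Steps 2 and 3 of Algorithm \ref{alg} return a vector with
\[
\fd(\mathbf x_*,\mathbf x)\le4\sqrt{k+1}\;\nu/\sqrt{\lambda_2}.
\]
In particular,
\begin{equation}\label{eq:completion}
\fd(\mathbf x_*,\mathbf x)\le102\,r^2\sqrt{\frac{|\Lambda|}{\lambda_2}}\ \max_{\substack{u,v\in\Lambda\\|u-v|<r}}|P_{u,v}-x_u\overline{x_v}| .
\end{equation}
\end{proposition}
\begin{proof}
Put
\[
\Delta=\sum_{e\in\fE}\Big((\trace Y_e)^2-2\langle Y_e,X_e\rangle_F+(\trace X_e)^2\Big).
\]
We have $\trace Y_e\ge\|Y_e\|_F$ and $\trace X_e=\|X_e\|_F$. Also, $(\trace Y_e)^2+(\trace X_e)^2\ge2\trace Y_e\trace X_e$. Hence
\[
\Delta\ge\sum_e\|Y_e-X_e\|_F^2\qquad\text{and}\qquad\Delta\ge2\langle Y,\mathcal L_{\mathbf x}\rangle_F .
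\]
The objective \eqref{eq:step2} is no larger at $Y$ than at $X$. This inequality can be rewritten as
\[
\Delta\le2\sum_e\langle Y_e-X_e,P_e-X_e\rangle_F .
\]
The right hand side is at most $2\nu\sqrt\Delta$, so $\Delta\le4\nu^2$.

Let $\tau=\trace Y$, $\mathbf u=\mathbf x/|\mathbf x|$ and $\beta=|\langle\mathbf w,\mathbf u\rangle|^2$. The second largest eigenvalue of $Y$ is at most $\tau/2$, so $\mathbf u^*Y\mathbf u\le\tau\beta+\frac\tau2(1-\beta)$. With \eqref{eq:gapineq} we obtain
\[
\fd(\sqrt\tau\,\mathbf w,\sqrt\tau\,\mathbf u)^2=2\tau(1-\sqrt\beta)\le2\tau(1-\beta)\le4(\tau-\mathbf u^*Y\mathbf u)\le\frac{8\nu^2}{\lambda_2}.
\]
Every vertex lies on an edge, so $|\tau-|\mathbf x|^2|\le\sqrt{|\Lambda|\Delta}$. By Lemma \ref{lem:gap},
\[
\big|\sqrt\tau-|\mathbf x|\big|\le\frac{2\nu\sqrt{|\Lambda|}}{|\mathbf x|}\le2\nu\sqrt{\frac{k+1}{\lambda_2}} .
\]
Adding the two estimates proves the first claim. The second follows because the blocks $P_e$ have at most $2k|\Lambda|$ entries in total.
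\end{proof}

\section{Determining relative phase changes}\label{sec:phase}
In this section $\Omega$ is an arbitrary finite set, $\|\spect f\|_\infty\le1$ and $\|\sigma-\spect f\|_{\ell^\infty(\Omega)}\le\eps$. In view of \eqref{eq:completion}, we have to estimate
\[
E(u,v)=K_{A_*}(u,v)-\G f(u)\overline{\G f(v)} .
\]
We write $h(u)=E(u,u)$ and
\[
m(p,\rho)=\max_{u\in B(p,\rho)}|h(u)|,\qquad M(p,\rho)=\max_{u,v\in B(p,\rho)}|E(u,v)| .
\]

\subsection{The error kernel}
The first lemma follows the feasibility argument of \cite{JR}.

\begin{lemma}\label{lem:apriori}
There is an absolute constant $C_0$ such that, with $\eta=C_0\eps$,
\[
|h|\le\eta\ \text{ on }\Omega\qquad\text{and}\qquad|E|\le\eta e^L\ \text{ on }\R^2\times\R^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:window}, the coefficients $a_\gamma$ in \eqref{eq:frame} are bounded by $C$. Dropping the terms with $\gamma\notin\Gamma$ changes the Gabor transform at $\omega\in\Omega$ by at most
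\[
C\sum_{|\gamma-\omega|>0.9\sqrt L}e^{-\frac\pi2|\gamma-\omega|^2}\le Ce^{-\frac54\cdot0.81L}\le C\eps .
\]
So \eqref{eq:step1} is at most $C$ at $A=(a_\gamma\overline{a_{\gamma'}})_{\gamma,\gamma'\in\Gamma}$, and hence at $A_*$. This gives the first claim. Since $A_*\succeq0$, it also shows that all entries of $A_*$ are bounded by $C$. By \eqref{eq:gauss}, $|K_{A_*}|\le C$ everywhere.
\end{proof}

Fix $p\in\R^2$. Write $A_*$ as a sum of positive semidefinite matrices of rank one and apply \eqref{eq:bargmann} to each term. We obtain an entire function $F$ and an entire vector-valued function $G$ such that
\begin{equation}\label{eq:H}
H(z,w)=\langle G(z),G(w)\rangle-F(z)\overline{F(w)},\qquad \phi(z)=H(z,z)
\end{equation}
satisfy
\begin{equation}\label{eq:HE}
|H(z,w)|=e^{\frac\pi2(|z|^2+|w|^2)}|E(p+z,p+w)|,\qquad|F(z)|^2=e^{\pi|z|^2}\spect f(p+z).
\end{equation}
As in \cite{JR}, the function $h(p+\cdot)$ extends to the entire function
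\[
\tilde h(\zeta_1,\zeta_2)=H\big(\zeta_1-i\zeta_2,\overline{\zeta_1+i\zeta_2}\big)\,e^{-\pi(\zeta_1^2+\zeta_2^2)}
\]
on $\C^2$. For $x,y\in\R^2$ and $y^\perp=(y_2,-y_1)$, formula \eqref{eq:HE} gives
\begin{equation}\label{eq:ext}
|\tilde h(x+iy)|=e^{2\pi|y|^2}\,|E(p+x+y^\perp,\,p+x-y^\perp)| .
\end{equation}

\subsection{Two linear estimates}
The next two lemmas use only \eqref{eq:ext}. The first is a sampling formula with a Gaussian multiplier, in the spirit of \cite{SS}.

\begin{lemma}\label{lem:lattice}
Let $0<s\le a/2$, and suppose that $\Omega$ contains all points of $s\Z^2$ in the square $p+[-\frac32a,\frac32a]^2$. Then
\[
|h(p)|\le C\eta+C\exp\Big(\pi a^2-\frac{2\pi a}{5s}\Big)M(p,4a).
\]
\end{lemma}
\begin{proof}
Put $\beta=\frac{2\pi}{5as}-\pi$ and $M=M(p,4a)$, so that the exponential equals $e^{-\beta a^2}$. If $\beta\le0$, there is nothing to prove.

Let $U$ be an entire function of one variable with $|U(x+iy)|\le Me^{2\pi y^2}$ for $|x|\le\frac32a$, $|y|\le a$. Let $Z=(x_0+s\Z)\cap[-\frac32a,\frac32a]$, where $x_0\in\R$. We claim that
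\begin{equation}\label{eq:1d}
|U(0)|\le C\max_Z|U|+CMe^{-\beta a^2}.
\end{equation}
We may assume that $0\notin Z$. Consider the rectangle with horizontal sides on $y=\pm a$ whose vertical sides lie in $a\le\pm x\le a+s$, halfway between consecutive points of $x_0+s\Z$. We integrate
\[
U(\zeta)\,e^{-\beta\zeta^2}\sinc\Big(\frac\zeta{5s}\Big)\frac{\sin(\pi x_0/s)}{\zeta\,\sin(\pi(\zeta-x_0)/s)}
\]
over its boundary. The residue at $0$ is $-U(0)$. The residue at $x\in Z$ has modulus at most $|U(x)\sinc(x/s)\sinc(x/(5s))|$, and these numbers add up to at most $C\max_Z|U|$.

On the boundary, $|\zeta|\ge a$, $|\sin(\pi(\zeta-x_0)/s)|\ge ce^{\pi|y|/s}$ and $|\sinc(\zeta/(5s))|\le e^{\pi|y|/(5s)}$. Since $\frac{4\pi}{5s}=2(\beta+\pi)a$, the integrand is bounded there by $CM/a$ times
\[
\exp\big(-\beta x^2+(\beta+2\pi)y^2-2(\beta+\pi)a|y|\big)\le e^{-\beta(x^2+a|y|)}\le e^{-\beta a^2}.
\]
The boundary has length at most $10a$, and \eqref{eq:1d} follows.

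By \eqref{eq:ext}, we may apply \eqref{eq:1d} first to $\tilde h(\cdot,0)$ and then, for each node $x\in Z$, to $\tilde h(x,\cdot)$. Choosing the nodes according to the lattice $s\Z^2-p$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:twoconst}
Suppose that $m(p,\rho)\le\nu$ and $M(p,\rho)\le\nu e^t$, where $t\ge0$. If $u,v\in B(p,\rho)$ have midpoint $p$, then
\[
|E(u,v)|\le\nu\exp\Big((t+2\pi\rho^2)\frac{|u-v|}\rho\Big).
\]
\end{lemma}
\begin{proof}
Let $y=|u-v|/2$ and choose a unit vector $\xi\in\R^2$ with $u-p=y\xi^\perp$. Consider $U(\zeta)=\tilde h(\zeta\xi)$ on the half disc $|\zeta|\le\rho$, $\Im\zeta\ge0$. By \eqref{eq:ext}, $|U|\le\nu$ on the diameter, $|U|\le\nu e^{t+2\pi\rho^2}$ on the arc, and $|E(u,v)|\le|U(iy)|$. The harmonic measure of the arc at $iy$ is $\frac4\pi\arctan(y/\rho)\le|u-v|/\rho$. The claim follows because $\ln|U|$ is subharmonic.
\end{proof}

\subsection{The role of positivity}
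In the next two propositions, $F$ is any entire function, $G$ is any entire function with values in some $\C^d$, and $H,\phi$ are given by \eqref{eq:H}.

\begin{proposition}\label{prop:polar}
Let $t\ge1$ and $0<\|F\|_{18}\le e^t\|F\|_1$. Then
\[
\max_{|z|,|w|\le1}|H(z,w)|\le e^{Ct}\|\phi\|_3 .
\]
\end{proposition}
\begin{proof}
After dividing $F$ and $G$ by $\|F\|_1$, we may assume that $\|F\|_1=1$. Take $\varrho$ from Lemma \ref{lem:circle}. Since $\|F'\|_3\le e^t$, there is a number $\tau$ with $e^{-Ct}\le\tau\le1$ such that $|F|\ge e^{-Ct}$ on the annulus $||z|-\varrho|\le\tau$. On this annulus put $g=G/F$ and
\[
Q(z,w)=\langle g(z),g(w)\rangle-1=\frac{H(z,w)}{F(z)\overline{F(w)}} .
\]
Then $|Q(z,z)|\le\nu$ there, with $\nu=e^{Ct}\|\phi\|_3$.

Fix $z$ with $|z|=\varrho$ and expand $g(z+\tau\zeta)=\sum_{j\ge0}g_j\zeta^j$. The function $|g(z+\tau\zeta)|^2-1$ is bounded by $\nu$ on $|\zeta|\le1$. Its value at the origin, and its zeroth and first Fourier coefficients on the unit circle, are
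\[
|g_0|^2-1,\qquad\sum_{j\ge0}|g_j|^2-1,\qquad\sum_{j\ge0}\langle g_{j+1},g_j\rangle .
\]
Each of these has modulus at most $\nu$. Hence $\sum_{j\ge1}|g_j|^2\le2\nu$, and the Cauchy--Schwarz inequality gives $|\langle g_1,g_0\rangle|\le3\nu$. In other words,
\[
|g'(z)|\le\sqrt{2\nu}/\tau,\qquad|\langle g'(z),g(z)\rangle|\le3\nu/\tau\qquad(|z|=\varrho).
\]
Let $|z|=|w|=\varrho$. Integration along the circle yields $|g(w)-g(z)|\le2\pi\sqrt{2\nu}/\tau$. Therefore
\[
|\partial_zQ(z,w)|=\big|\langle g'(z),g(z)\rangle+\langle g'(z),g(w)-g(z)\rangle\big|\le C\nu/\tau^2 .
\]
A second integration, starting at $z=w$, gives $|Q(z,w)|\le C\nu/\tau^2$. Thus $|H(z,w)|\le e^{Ct}\|\phi\|_3$ for $|z|=|w|=\varrho$. The maximum principle, applied in each variable, finishes the proof.
\end{proof}

We now prove a counterpart for finitely many points.

\begin{proposition}\label{prop:cluster}
There is an absolute constant $q_0\ge36$ with the following property. For $q\ge q_0$ and $t\ge3$ there is a set $\mathcal X(q,t)\subseteq B(0,2)$ of at most $C(1+t/\ln q)$ points such that
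\[
\|\phi\|_1\le e^{Ct}\max_{\mathcal X(q,t)}|\phi|+e^{-2t}\|\phi\|_q
\]
whenever $0<\|F\|_q\le e^t\|F\|_1$.
\end{proposition}
\begin{proof}
Let $N\ge4$ be an absolute constant, to be fixed at the end. Until then, the constants $C$ do not depend on $N$. Put
\[
q_0=36\cdot8^N,\qquad b=q/36,\qquad n=\lceil Nt/\ln b\rceil,\qquad\tau=e^{-Nt},
\]
and define
\[
\mathcal X=\mathcal X(q,t)=\big\{z+\tau w:\ z^{2n}=1,\ w\in\{0,\pm1,\pm i\}\big\}.
\]
Note that $b^{-n}\le\tau$ and $8^n\le8e^t\le e^{2t}$. Assume again that $\|F\|_1=1$. Proposition \ref{prop:polar}, rescaled by the factor $2b$, shows that
\begin{equation}\label{eq:Mbound}
M:=\max_{|z|,|w|\le2b}|H(z,w)|\le e^{Ct}\|\phi\|_q .
\end{equation}

\emph{Interpolation.} Let $Z$ consist of any $n$ of the $2n$-th roots of unity. Then every entire $U$ satisfies
\begin{equation}\label{eq:interp}
\|U\|_2\le8^n\big(\max_Z|U|+b^{-n}\|U\|_b\big)\le e^{2t}\big(\max_Z|U|+\tau\|U\|_b\big).
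\end{equation}
Indeed, the distances from one root to the other $2n-1$ roots have product $2n$, and each is at most $2$. So every Lagrange basis polynomial of $Z$ is bounded by $3^{n-1}2^n/(2n)$ on $B(0,2)$. By Hermite's integral formula on the circle of radius $b$, the interpolation error on $B(0,2)$ is at most $\frac b{b-2}\big(\frac3{b-1}\big)^n\|U\|_b\le2(4/b)^n\|U\|_b$. This proves \eqref{eq:interp}.

If $|F|<\frac12e^{-2t}$ at $n$ of the roots, then \eqref{eq:interp} would give $1\le\frac12+e^{(3-N)t}<1$. We may therefore fix a set $Z$ of $n$ roots on which $|F|\ge\frac12e^{-2t}$.

\emph{Inverting the Wronskian.} Let $\W U=FU'-F'U$. We claim that for every entire $U$ and every $z_0\in Z$,
\begin{equation}\label{eq:wronski}
\|U\|_1\le e^{Ct}\big(\max_Z|\W U|+|U(z_0)|+\tau\|U\|_{2b}\big).
\end{equation}
To see this, integrate $(U/F)'=\W U/F^2$ along the circle of Lemma \ref{lem:circle}. We find $\zeta\in\C$ with $|U-\zeta F|\le e^{Ct}\|\W U\|_2$ on this circle, and hence on $B(0,1)$. Evaluation at $z_0$ gives $|\zeta|\le e^{Ct}(|U(z_0)|+\|\W U\|_2)$. It remains to apply \eqref{eq:interp} to $\W U$ and to use Cauchy's estimate $\|\W U\|_b\le2e^t\|U\|_{2b}$.

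\emph{The data.} Put $\nu=\tau^{-2}\max_{\mathcal X}|\phi|+\tau M$. By Cauchy's estimates for $H$, the derivatives of $\phi$ of order at most three are bounded by $CM$ on $B(0,2)$. Central differences on the five-point clusters therefore give
\[
|\phi|+|\partial\phi|+|\partial\bar\partial\phi|\le C\nu\quad\text{on }Z .
\]
Define
\[
H_1(z,w)=\langle\W G(z),G(w)\rangle,\qquad H_2(z,w)=\langle\W G(z),\W G(w)\rangle .
\]
Since $\W F=0$, we have $H_1(\cdot,w)=\W[H(\cdot,w)]$. In particular, $|H_1(z,w)|\le2e^tM$ for $z\in Z$ and $|w|\le2b$. For the same reason,
\[
H_1(z,z)=F\partial\phi-F'\phi,\qquad
H_2(z,z)=|F|^2\partial\bar\partial\phi-2\Re\big(F\overline{F'}\,\partial\phi\big)+|F'|^2\phi .
\]
Both expressions are bounded by $e^{Ct}\nu$ on $Z$. The Cauchy--Schwarz inequality now shows that $|H_2|\le e^{Ct}\nu$ on all of $Z\times Z$.

\emph{Conclusion.} We apply \eqref{eq:wronski} three times.
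\begin{enumerate}
\item For $z\in Z$, take $U=\overline{H_1(z,\cdot)}$ and $z_0=z$. Since $\W U=H_2(\cdot,z)$, we get $|H_1(z,w)|\le e^{Ct}\nu$ for all $z\in Z$ and $|w|\le1$.
\item Fix $z_0\in Z$ and take $U=H(\cdot,z_0)$. By (1), $|H(w,z_0)|\le e^{Ct}\nu$ for all $|w|\le1$.
\item For $|w|\le1$, take $U=H(\cdot,w)$. Since $U(z_0)=\overline{H(w,z_0)}$, (1) and (2) give $|H(z,w)|\le e^{Ct}\nu$ for all $|z|\le1$.
\end{enumerate}
Together with \eqref{eq:Mbound} this proves
\[
\|\phi\|_1\le e^{Ct}\big(e^{2Nt}\max_{\mathcal X}|\phi|+e^{-Nt}\|\phi\|_q\big),
\]
where $C$ does not depend on $N$. Now fix $N\ge C+2$. Finally, $|\mathcal X|\le10n$ and $\ln b\ge\frac12\ln q$, which gives the bound on the cardinality.
\end{proof}

\subsection{Implications}
\begin{corollary}\label{cor:local}
Let $p\in\R^2$, $\rho>0$ and $t\ge3$, and suppose that $\max_{B(p,\rho)}\spect f\ge e^{-t}$.
\begin{enumerate}
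\item[(a)] If $t\ge\rho^2$, then $M(p,\rho)\le e^{Ct}m(p,3\rho)$.
\item[(b)] If $q\ge q_0$, $t\ge\pi q^2\rho^2$ and $p+\rho\mathcal X(q,t)\subseteq\Omega$, then
\[
m(p,\rho)\le e^{C_1t}\eta+e^{-t}m(p,q\rho),
\]
where $C_1\ge1$ is an absolute constant.
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:HE}, $\|F\|_\rho\ge e^{-t/2}$ and $\|F\|_{\rho'}\le e^{\pi\rho'^2/2}$ for every $\rho'$. Apply the two propositions to $F(\rho\,\cdot)$ and $G(\rho\,\cdot)$, with $Ct$ in place of $t$ in the first. Passing from $\phi$ to $h$ costs a factor of at most $e^{9\pi t}$ in (a), and at most $e^t$ in (b).
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}
Write $\ell=\ell(f)$. Since $r\sqrt\ell\ge r^2>\frac12$, factors of the form $Cr^2$ can be absorbed into $e^{Cr\sqrt\ell}$. By \eqref{eq:completion} it thus suffices to prove that
\begin{equation}\label{eq:goal}
|E(u,v)|\le e^{Cr\sqrt\ell}\,\eta\qquad\text{for }u,v\in\Lambda,\ |u-v|<r .
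\end{equation}
We apply Lemma \ref{lem:lattice} with $a=\frac12\sqrt L$. Then $s\le a/2$, because $L\ge\ln10$, and
\[
\pi a^2-\frac{2\pi a}{5s}\le\frac{\pi L}4-\frac{3\pi L}5\le-L .
\]
With Lemma \ref{lem:apriori}, we find that $|h|\le C\eta$ at all points within distance $0.15\sqrt L$ of $\Rect$. Let $p\in\Rect$ be the midpoint of $u$ and $v$.

Suppose first that $6\sqrt\ell\le0.15\sqrt L$, and put $\rho=2\sqrt\ell$. The disc $B(p,\rho)$ contains $B(u,r)$, and hence a point where $\spect f\ge e^{-\ell}$. Corollary \ref{cor:local}(a) with $t=4\ell$ gives $M(p,\rho)\le e^{C\ell}\eta$. Lemma \ref{lem:twoconst} now yields \eqref{eq:goal}.

Otherwise $\sqrt L\le40\sqrt\ell$, and we put $\rho=0.15\sqrt L$. If $r\le\rho$, Lemma \ref{lem:twoconst} with $t=L$ gives $|E(u,v)|\le C\eta e^{Cr\sqrt L}$. If $r>\rho$, the same bound follows directly from $|E|\le\eta e^L$. So \eqref{eq:goal} holds in this case too. \qed

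\section{Proof of Theorem \ref{thm:few}}\label{sec:few}
We construct $\Omega=\Omega_1\cup\Omega_2\cup\Omega_3$ and verify \eqref{eq:goal}. Put
\[
D=T+S+\sqrt\ell,\qquad d(p)=\dist(p,\Rect)+2\sqrt\ell,\qquad w(d)=d^2(1+d/D)^2 ,
\]
and define the weight $\Phi(p)=\kappa\,w(d(p))$. Here $\kappa\ge1$ is an absolute constant, to be chosen in Step 2. The first two steps show that
\begin{equation}\label{eq:weighted}
|h|\le2\eta\,e^{\Phi}\qquad\text{on }\R^2 .
\end{equation}

Every point of $\Rect$ is within distance $1$ of $\Lambda$, and $1+r\le2\sqrt\ell$. Since $\ell(f)\le\ell$, it follows that
\begin{equation}\label{eq:size1}
\max_{B(p,d(p))}\spect f\ge e^{-\ell},\qquad p\in\R^2 .
\end{equation}
With $d=d(p)$, the function $F$ in \eqref{eq:HE} therefore satisfies $\ln\|F\|_d\ge-d^2$ and $\ln\|F\|_{ed}\le Cd^2$. By Hadamard's three circles theorem, $\ln\|F\|_\rho$ is convex in $\ln\rho$. Hence
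\begin{equation}\label{eq:size2}
\max_{B(p,\rho)}\spect f\ge\exp\Big(-Cd(p)^2\ln\frac{e\,d(p)}\rho\Big),\qquad0<\rho\le d(p).
\end{equation}

\subsection*{Step 1: concentric discs}
Let $\Theta=\ln(\sqrt L/D)$. We find a set $\Omega_1$ and a number $L_*\le L$ such that
\begin{equation}\label{eq:step1count}
|\Omega_1|+L_*\le\frac{CL}{\max\{1,\Theta\}}
\end{equation}
and
\begin{equation}\label{eq:far}
|h(p)|\le\eta\,e^{\Phi(p)}\qquad\text{whenever }\Phi(p)\ge L_* .
\end{equation}
Let $\Theta_0$ be a large absolute constant. If $\Theta<\Theta_0$, take $\Omega_1=\emptyset$ and $L_*=L$, and use Lemma \ref{lem:apriori}.

Now let $\Theta\ge\Theta_0$. Put $\beta=(1-\frac1{4C_1})^{1/2}$, $\rho_0=De^{0.9\Theta}$, and for $j\ge0$
\[
L_j=\beta^{2j}L,\qquad t_j=\frac{L_j}{2C_1},\qquad\ln q_j=\frac{1-\beta}4\beta^j\Theta,\qquad\rho_{j+1}=\frac{\rho_j}{q_j}.
\]
Let $J$ be the first index with $L_J\le L/\Theta$, and set
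\[
L_*=L_J,\qquad\Omega_1=\bigcup_{j<J}\rho_{j+1}\mathcal X(q_j,t_j).
\]
We have $\sum_j\ln q_j=\Theta/4$, and $\beta^{2j}>1/\Theta$ for $j<J$. If $\Theta_0$ is large enough, it follows that for all $j<J$
\begin{gather*}
q_j\ge q_0,\qquad\rho_{j+1}\ge De^{0.65\Theta}\ge2De^{\Theta/2}\ge d(0),\\
t_j\ge\frac{D^2e^{2\Theta}}{2C_1\Theta}\ge\pi\rho_0^2\ge\max\{3,\ell,\ln q_j\}.
\end{gather*}
In particular $|\Omega_1|\le C\sum_jt_j/\ln q_j\le C\sum_j\beta^jL/\Theta$, which proves \eqref{eq:step1count}.

By \eqref{eq:size1}, Corollary \ref{cor:local}(b) applies to each disc $B(0,\rho_{j+1})$ with $j<J$. We deduce by induction that $m(0,\rho_j)\le\eta e^{L_j}$ for $j\le J$. The case $j=0$ is Lemma \ref{lem:apriori}, and the inductive step is
\[
m(0,\rho_{j+1})\le\eta\big(e^{L_j/2}+e^{L_j-t_j}\big)\le2\eta e^{L_j-t_j}\le\eta e^{L_j-t_j/2}=\eta e^{L_{j+1}} .
\]
If $\Phi(p)\le L$, then $d(p)^4\le D^2L$. Hence $|p|\le d(p)+D\le2De^{\Theta/2}\le\rho_J$, and so $|h(p)|\le\eta e^{L_*}$. If $\Phi(p)>L$, we use $|h|\le\eta e^L$. This proves \eqref{eq:far}.

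\subsection*{Step 2: a Whitney-type covering}
Let $d_j=2^{j+1}\sqrt\ell$ and $\mathcal U_j=\{p:d_j\le d(p)<2d_j\}$ for $j\ge0$. These sets partition the plane. Let $\vartheta\in(0,\frac12)$ be a small absolute constant. For each $j$ with $w(d_j)\le L_*$, choose a maximal $\vartheta d_j$-separated subset $Z_j$ of $\mathcal U_j$. For $p\in Z_j$ put $\rho_p=\vartheta d_j$ and $t_p=\Phi(p)/(2C_1)$, and define
\[
\Omega_2=\bigcup_j\bigcup_{p\in Z_j}\big(p+\rho_p\mathcal X(q_0,t_p)\big).
\]

The function $d$ is $1$-Lipschitz and $2\le dw'(d)/w(d)\le4$. So we can fix $\vartheta$, independently of $\kappa$, such that
\[
|\Phi-\Phi(p)|\le t_p/4\qquad\text{on }B(p,q_0\rho_p).
\]
Moreover, $t_p\ge\kappa d(p)^2/(2C_1)$ and $\frac\vartheta2d(p)\le\rho_p\le d(p)$. By \eqref{eq:size2}, we can now fix $\kappa$ so large that Corollary \ref{cor:local}(b) applies to every disc $B(p,\rho_p)$, with $q=q_0$ and $t=t_p$.

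Let $Q=\sup_{\R^2}e^{-\Phi}|h|$, which is finite. For $z\in B(p,\rho_p)$ we obtain
\[
e^{-\Phi(z)}|h(z)|\le e^{-\Phi(p)+t_p/4}\Big(e^{\Phi(p)/2}\eta+e^{-t_p}e^{\Phi(p)+t_p/4}Q\Big)\le\eta+\frac Q2 .
\]
A point outside all of these discs lies in a layer $\mathcal U_j$ with $w(d_j)>L_*$, where \eqref{eq:far} applies. Hence $Q\le\eta+Q/2$, which is \eqref{eq:weighted}.

We count the points of $\Omega_2$. Each $p\in Z_j$ contributes at most $Cw(d_j)$ of them, and $w(d_0)\le C\ell$. A comparison of areas gives $|Z_0|\le C(T+\sqrt\ell)(S+\sqrt\ell)/\ell$. For $j\ge1$, the discs $B(p,\rho_p/2)$ with $p\in Z_j$ have disjoint interiors and lie in the set $\{0<\dist(\cdot,\Rect)\le3d_j\}$, whose area is at most $C(D+d_j)d_j$. So
\[
|Z_j|\,w(d_j)\le C(1+D/d_j)\,w(d_j)\le C\big(Dd_j+w(d_j)\big).
\]
Both terms grow geometrically in $j$, and $d_j^2\le w(d_j)\le L_*$. Therefore
\begin{equation}\label{eq:step2count}
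|\Omega_2|\le C(T+\sqrt\ell)(S+\sqrt\ell)+CD\sqrt L+CL_* .
\end{equation}

\subsection*{Step 3: a lattice independent of the noise level}
Let $p\in\Rect$. On $B(p,15\sqrt\ell)$ we have $\Phi\le C\ell$. So \eqref{eq:weighted}, \eqref{eq:size1} and Corollary \ref{cor:local}(a) give
\[
M(p,5\sqrt\ell)\le e^{C_2\ell}\eta .
\]
The absolute constant $C_2>0$ is the same for every finite $\Omega\supseteq\Omega_1\cup\Omega_2$. Put $s=1/((C_2+\pi)\sqrt\ell)$ and
\[
\Omega_3=\big(\Rect+[-3\sqrt\ell,3\sqrt\ell]^2\big)\cap s\Z^2 .
\]
Lemma \ref{lem:lattice} with $a=\sqrt\ell$, applied at each point of $B(p,\sqrt\ell)$, yields $m(p,\sqrt\ell)\le C\eta$. Since $r\le\sqrt\ell$, Lemma \ref{lem:twoconst} with $\rho=\sqrt\ell$ proves \eqref{eq:goal}. The error bound follows from \eqref{eq:completion}.

Finally, $|\Omega_3|\le C\ell(T+\sqrt\ell)(S+\sqrt\ell)$. With $x=\sqrt L/D$ we have
\[
D\sqrt L+\frac L{\max\{1,\Theta\}}=\frac Lx+\frac L{\max\{1,\ln x\}}\le\frac{CL}{\ln(1+x)} .
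\]
Together with \eqref{eq:step1count} and \eqref{eq:step2count}, this gives \eqref{eq:count}. \qed

\section{Proof of Theorems \ref{thm:lower} and \ref{thm:factor}}\label{sec:lower}
\subsection{Proof of Theorem \ref{thm:lower}}
The Fourier transform rotates $\G f$ by a right angle, up to a unimodular factor which does not depend on $f$. We may therefore assume that $T\ge S$.

We shall use the following observation twice. Suppose that $y_\lambda=\xi_\lambda\G f(\lambda)$, and that $|\xi_\lambda-\xi_{-\lambda}|\ge\theta$ for all $\lambda\in\Lambda$ whose first coordinate exceeds $T/2$. Then
\begin{equation}\label{eq:mirror}
\fd(\mathbf x_f,\mathbf y)\ge\tfrac14\theta\sqrt{\delta|\Lambda|}.
\end{equation}
Indeed, there are at least $|\Lambda|/6$ such points, and each pair $\pm\lambda$ contributes at least $\delta\theta^2/2$ to the squared distance.

\subsubsection*{Part (i)}
The derivative of $e^{2\pi ixy}\G f(x,y)$ with respect to $y$ has modulus $2\pi|\langle f,\pi(x,y)[t\varphi(t)]\rangle|$. By \eqref{eq:window}, this is at most $C$. For $g=\pi(0,\tau)f$ with $\tau>0$ we have $\G g(x,y)=\G f(x,y-\tau)$, and so
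\[
|\G g(x,y)-e^{2\pi i\tau x}\G f(x,y)|\le C_3\tau
\]
with an absolute constant $C_3\ge1$. Take $\tau=\eps/(4C_3)$. Since $\eps\le c\delta$, the signal $g$ is a competitor on $\R^2$. Since $\tau T\le\frac14$, we have $2\sin(2\pi\tau x)\ge4\tau T$ for $T/2<x\le T$. Thus \eqref{eq:mirror} gives
\[
\fd(\mathbf x_f,\mathbf x_g)\ge\tau\sqrt{|\Lambda|}\,\big(\sqrt\delta\,T-C_3\big).
\]
If $\sqrt\delta\,T<2C_3$, we use the competitor $g=(1+\eps)f$ instead, for which $\fd(\mathbf x_f,\mathbf x_g)\ge\eps\sqrt{\delta|\Lambda|}$. In both cases
\[
\fd(\mathbf x_f,\mathbf x_g)\ge c\,\delta\,T\sqrt{|\Lambda|}\,\eps .
\]
The unweighted nearest neighbour graph on $\Lambda$ is a product of two paths of length at most $CT$, so its spectral gap is at least $c/T^2$. By \eqref{eq:rayleigh}, $\lambda_2(f)\ge c\delta^2/T^2$. This means that $T\ge c\delta/\sqrt{\lambda_2(f)}$, and (i) follows.

\subsubsection*{Part (ii)}
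Let $\mathfrak m=L/\ln(1+\sqrt L/T)$, so that $\fn\le|\Lambda|+2\mathfrak m$. If $c$ is small, then
\[
|\Omega|\le|\Lambda|/50\qquad\text{or}\qquad|\Omega\cup\Lambda|\le\mathfrak m/600,
\]
according to whether $|\Lambda|\ge\mathfrak m/1200$ or not.

\smallskip
\emph{The case $|\Omega|\le|\Lambda|/50$.} The set $\Lambda'=\Lambda\cap3\fa\Z^2$ has at least $|\Lambda|/25$ points. Consider all $a\in\C^{\Lambda'}$ with $\max_\mu|a_\mu|\le1$ for which the Gabor transform of $f_1=\sum_\mu a_\mu\pi(\mu)\varphi$ vanishes on $\Omega$. They form a compact convex set, and we take an extreme point $a$ of it. At most $|\Omega|$ coordinates of $a$ have modulus less than one, since otherwise these coordinates would support a nonzero solution of the linear constraints. So $|a_\mu|=1$ for at least $|\Lambda|/50$ indices $\mu$.

By \eqref{eq:gauss}, $|\G f_1(\mu)|\ge\frac12$ at these indices, and $\|\G f_1\|_\infty\le C$. After multiplying $f_1$ by a unimodular number, we may assume that $\langle\mathbf x_{f_1},\mathbf x_f\rangle\ge0$. Since $\eps\le c\delta$, the signal $g=f+\sqrt\eps f_1$ is a competitor on $\Omega$, and
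\[
\fd(\mathbf x_f,\mathbf x_g)=\sqrt\eps\,|\mathbf x_{f_1}|\ge c\sqrt{|\Lambda|\eps}.
\]

\smallskip
\emph{The case $|\Omega\cup\Lambda|\le\mathfrak m/600$.} Put $b=\sqrt L$ and $\Omega'=\Omega\cup\Lambda$. For $a\in\R$ let
\[
\Omega'_a=\{\omega\in\Omega':|\Re\omega-a|\le b\},\qquad\Sigma(a)=\sum_{\omega\in\Omega'_a}\ln\Big(1+\frac b{|\Re\omega-a|}\Big).
\]
Let $b'=\min\{b,T\}$. The contribution of one point to the mean of $\Sigma$ over $[-T/2,T/2]$ is at most
\[
\frac2T\int_0^{b'}\ln\Big(1+\frac bx\Big)dx\le\frac{2b'}T\Big(1+\ln\Big(1+\frac b{b'}\Big)\Big)\le6\ln\Big(1+\frac bT\Big).
\]
So we can fix $a\in[-T/2,T/2]$ with $\Sigma(a)\le L/100$. In particular, no point of $\Omega'$ lies on the line $\Re\zeta=a$. Let $\Pi(z)=\prod_{\omega\in\Omega'_a}(z-\omega)$. For $\Re\zeta=a$ and $z\in\C$, Bernoulli's inequality gives
\begin{equation}\label{eq:nodal}
\begin{split}
\Big|\frac{\Pi(z)}{\Pi(\zeta)}\Big|&\le\prod_{\omega\in\Omega'_a}\Big(1+\frac{|z-\zeta|}{|\Re\omega-a|}\Big)\\
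&\le e^{\Sigma(a)\max\{1,|z-\zeta|/b\}}\le e^{(L+|z-\zeta|^2)/100}.
\end{split}
\end{equation}

Let $F$ be as in \eqref{eq:bargmann} with $p=0$. For $\Re z\ne a$ define
\[
I(z)=\frac1{2\pi i}\int_{a-i\infty}^{a+i\infty}F(\zeta)\,e^{\pi(2a-\zeta)(z-\zeta)}\,\frac{\Pi(z)}{\Pi(\zeta)}\,\frac{d\zeta}{\zeta-z}.
\]
On the line of integration $2a-\zeta=\bar\zeta$, and therefore
\[
\big|F(\zeta)e^{\pi(2a-\zeta)(z-\zeta)}\big|\,e^{-\frac\pi2|z|^2}=|\G f(\zeta)|\,e^{-\frac\pi2|z-\zeta|^2}.
\]
With \eqref{eq:nodal} this yields
\begin{equation}\label{eq:Ibound}
|I(z)|e^{-\frac\pi2|z|^2}\le e^{L/100}\int_{\Re\zeta=a}|\G f(\zeta)|\,\frac{e^{-\frac32|z-\zeta|^2}}{|z-\zeta|}\,|d\zeta| .
\end{equation}
For fixed $x=\Re z-a$, the integral is the convolution of $|\G f(a,\cdot)|$ with a kernel whose $L^1$ norm is at most
\[
\Psi(x)=C\big(1+\ln^+(1/|x|)\big)e^{-\frac32x^2}.
\]
In particular, $|I(z)|e^{-\pi|z|^2/2}\le e^{L/100}\Psi(\Re z-a)$. Both $\G f(a,\cdot)$ and $\Psi$ belong to $L^2(\R)$. Young's inequality thus shows that $Ie^{-\pi|\cdot|^2/2}\in L^2(\C)$.

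The integrand of $I$ is holomorphic in $\zeta$ near the line, apart from the pole at $\zeta=z$, where the residue is $F(z)$. By indenting the contour, we see that the continuation of $I$ across the line from left to right is $I+F$. Hence $I+F\mathbf 1_{\{\Re z>a\}}$ extends to an entire function. By \eqref{eq:bargmann} it corresponds to a signal $f_1\in L^2(\R)$. The mean value property and the local integrability of $\Psi$ give
\[
\|\G f_1\|_\infty\le C\sup_p\int_{B(p,1)}|\G f_1|\le Ce^{L/100}.
\]
The function $I$ vanishes on $\Omega'_a$. On the rest of $\Omega'$, the left hand side of \eqref{eq:Ibound} is at most $Ce^{L/100-3L/2}\le C\eps$.

Now put $g=f+(e^{i\sqrt\eps}-1)f_1$. Then $\|\G g\|_\infty\le\frac12+C\eps^{0.49}$, and
\[
|\G g-\xi\,\G f|\le C\eps^{3/2}\quad\text{on }\Omega\cup\Lambda,
\]
where $\xi=e^{i\sqrt\eps}$ to the right of the line and $\xi=1$ to its left. Since $\eps\le c\delta$, the signal $g$ is a competitor on $\Omega$. By \eqref{eq:mirror},
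\[
\fd(\mathbf x_f,\mathbf x_g)\ge\sqrt{|\Lambda|}\,\big(\tfrac18\sqrt{\delta\eps}-C\eps^{3/2}\big)\ge c\sqrt{\delta|\Lambda|\eps}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:factor}}
We use a pair of distant Gaussians, as in the ill-posedness result of Alaifari and Grohs \cite{AG}. For large $b\in2\sqrt2\,\N$ and $0\le\theta\le1$, let
\[
f_\theta=\tfrac12\big(\pi(-b,0)\varphi+e^{i\theta}\pi(b,0)\varphi\big),\qquad f=f_0 .
\]
In this proof, implied constants may depend on $T,S$ and $r$. By \eqref{eq:gauss},
\[
\|\spect f_\theta\|_\infty\le1,\qquad\|\spect f_\theta-\spect f\|_\infty\le\theta e^{-\pi b^2},
\]
and for $(x,y)\in\Lambda$
\begin{equation}\label{eq:twobumps}
\G f_\theta(x,y)=\tfrac12\,\G\varphi(x,y)\,e^{-\pi b^2/2}\big(e^{-\pi bx}+e^{i\theta}e^{\pi bx}\big).
\end{equation}
The weights of $f$ thus satisfy $\alpha_{(x,y)}\asymp e^{-\pi b^2+2\pi b|x|}$. We also have $\spect f\le e^{-\pi(b-r)^2}$ on $B(0,r)$. It follows that $\ell(f)=\pi b^2+\mathcal O(b)$.

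Let $k$ be the largest integer with $k\fa<r$, and let $n=\lfloor T/\fa\rfloor$. Then $1\le k\le n$ and $k\fa\ge r/2$. The edges $\{u,v\}$ whose first coordinates satisfy $|u_1|+|v_1|\ge r/2$ already form a connected graph on $\Lambda$. Indeed, number the columns of $\Lambda$ from $-n$ to $n$. From a column $j\ge0$ one reaches column $n$ by the horizontal steps $j\mapsto\min\{j+k,n\}$. In the same way one reaches column $-n$ from any $j\le0$. In column $n$ one can move vertically.

Each of these edges has $\alpha_u\alpha_v\gtrsim e^{-2\pi b^2+\pi br}$. With $\alpha_{\max}=\max_v\alpha_v$, formula \eqref{eq:rayleigh} gives
\[
\lambda_2(f)\gtrsim e^{-2\pi b^2+\pi br}/\alpha_{\max}.
\]
Let $\theta=\eps e^{\pi b^2}$. For all sufficiently small $\eps$, the signal $g=f_\theta$ is a competitor on $\R^2$. By \eqref{eq:twobumps}, the values of $\G g/\G f$ at the two points $(\pm n\fa,0)$ differ by $|e^{i\theta}-1|\tanh(\pi bn\fa)\ge\theta/2$. Both points have weight comparable to $\alpha_{\max}$. Therefore
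\[
\fd(\mathbf x_f,\mathbf x_g)\gtrsim\theta\sqrt{\alpha_{\max}}\gtrsim e^{\pi br/2}\sqrt{\frac{|\Lambda|}{\lambda_2(f)}}\;\eps .
\]
As $b\to\infty$ we have $\pi br/2=(\frac{\sqrt\pi}2+o(1))\,r\sqrt{\ell(f)}$. Since $\frac{\sqrt\pi}2>\frac12$, the claimed inequality holds for all large $b$. \qed

\end{document}
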